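\documentclass[a4paper,11pt]{article}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sw}{\mathcal{S}_{\omega}}
\newcommand{\Iw}{\mathcal{I}_{\omega}}
\newcommand{\Jw}{\mathcal{J}_{\omega}}
\newcommand{\Gw}{\mathcal{G}_{\omega}}
\newcommand{\Orb}{\mathscr{O}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the nine-set classification for combined power-type nonlinear Schr\"odinger equations with energy-critical growth at low frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akahori, Ibrahim, Kikuchi and Nawa proved that, at low frequencies, a radial solution of the combined power-type energy-critical Schr\"odinger equation with action at most slightly above that of the ground state scatters, blows up or is trapped in each time direction. We give a short proof that uses no unstable mode, modulation equations, ejection lemma or profile decomposition, and no classification below the ground state. It covers every exponent strictly between the mass-critical and the energy-critical one.
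\end{abstract}

\section{Introduction}

This paper concerns radial solutions $\psi\colon\R^{d}\times\R\to\mathbb{C}$ of
\begin{equation}\label{nls}\tag{NLS}
i\partial_{t}\psi+\Delta\psi+F(\psi)=0,\qquad F(u):=|u|^{p-1}u+|u|^{2^{*}-2}u,
\end{equation}
where $2^{*}:=\frac{2d}{d-2}$ and, throughout,
\begin{equation}\label{range}
d\ge3,\qquad 1+\tfrac{4}{d}<p<2^{*}-1 .
\end{equation}
Put $a:=\frac{d(p-1)}{2}\in(2,2^{*})$ and $s_{p}:=\frac d2-\frac{2}{p-1}\in(0,1)$. The mass, the action of frequency $\omega>0$ and the virial functional are
\begin{align*}
\M(u)&:=\tfrac12\|u\|_{2}^{2},\\
\Sw(u)&:=\omega\M(u)+\tfrac12\|\nabla u\|_{2}^{2}-\tfrac{1}{p+1}\|u\|_{p+1}^{p+1}-\tfrac{1}{2^{*}}\|u\|_{2^{*}}^{2^{*}},\\
\K(u)&:=\|\nabla u\|_{2}^{2}-\tfrac{a}{p+1}\|u\|_{p+1}^{p+1}-\|u\|_{2^{*}}^{2^{*}} .
\end{align*}
The flow conserves $\M$ and $\Sw$. We also need two combinations with positive coefficients:
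\begin{align}
\label{I}
\Iw(u)&:=\Sw(u)-\tfrac1a\K(u)=\omega\M(u)+\tfrac{s_{p}}{d}\|\nabla u\|_{2}^{2}+\big(\tfrac1a-\tfrac1{2^{*}}\big)\|u\|_{2^{*}}^{2^{*}},\\
\label{J}
\Jw(u)&:=\Sw(u)-\tfrac12\K(u)=\omega\M(u)+\tfrac{a-2}{2(p+1)}\|u\|_{p+1}^{p+1}+\tfrac1d\|u\|_{2^{*}}^{2^{*}} .
\end{align}

A ground state is a solution of least action of
\begin{equation}\label{ell}
\omega u-\Delta u=F(u),\qquad u\in H^{1}(\R^{d})\setminus\{0\}.
\end{equation}
For $\omega$ in an interval $(0,\omega_{1})$ there is exactly one positive radial ground state $\Phi_{\omega}$. Its mass is strictly decreasing in $\omega$, and its action is
\[
m_{\omega}:=\inf\{\Sw(u)\colon u\in H^{1}(\R^{d})\setminus\{0\},\ \K(u)=0\}
\]
(Proposition \ref{gs}). We write $\Orb(\Phi_{\omega}):=\{e^{i\theta}\Phi_{\omega}\colon\theta\in\R\}$, and $\dist$ for the distance in $H^{1}$.

\begin{theorem}\label{main}
Assume \eqref{range}. There is $\omega_{*}\in(0,\omega_{1}]$ such that for every $\omega\in(0,\omega_{*})$ and every $\delta>0$ there is $\varepsilon(\omega,\delta)>0$ with the following property. Let $\psi$ be a radial $H^{1}$-solution of \eqref{nls}, with maximal interval $(T_{\min},T_{\max})$, such that
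\[
\Sw(\psi)<m_{\omega}+\varepsilon(\omega,\delta).
\]
Then one of the following occurs forward in time.
\begin{itemize}
\item[{\rm(S)}] Scattering: $T_{\max}=\infty$, and $\|\psi(t)-e^{it\Delta}\phi\|_{H^{1}}\to0$ as $t\to\infty$ for some $\phi\in H^{1}$.
\item[{\rm(B)}] Finite time blowup: $T_{\max}<\infty$.
\item[{\rm(T)}] Trapping: $T_{\max}=\infty$, there is a unique $\alpha\in(0,\omega_{1})$ with $\M(\Phi_{\alpha})=\M(\psi)$, and $\dist(\psi(t),\Orb(\Phi_{\alpha}))<\delta$ for all large $t$.
\end{itemize}
The same holds backward in time. Thus $\psi$ follows one of the nine scenarios in $\{\mathrm{S},\mathrm{B},\mathrm{T}\}\times\{\mathrm{S},\mathrm{B},\mathrm{T}\}$.
\end{theorem}

\begin{remark}
{\rm(1)} This contains Theorem 1.1 of Akahori, Ibrahim, Kikuchi and Nawa \cite{AIKN}: take for their positive function $\varepsilon_{\omega}$ of the mass the constant $\varepsilon(\omega,\delta)$ (see also Remark \ref{glue}). They assume in addition that $p\ge3$ if $d=3$ and that $p>1+\frac4{d-1}$ if $d\ge4$.

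\noindent
{\rm(2)} Their theorem asserts trapping in some neighborhood of the orbit; here the neighborhood can be prescribed. Their proof also gives exponential ejection and a trapping radius of order $\sqrt{\varepsilon}$. These facts are not part of their Theorem 1.1, and we do not reprove them.
\end{remark}

We recall the earlier work. The classification is due to Nakanishi and Schlag \cite{NS} for the cubic equation in $\R^{3}$, and \cite{AIKN} follows their method. One finds the unstable mode of the linearized flow and proves an ejection lemma by modulation analysis. A localized virial identity then shows that an ejected solution does not return; this is the one-pass theorem. Scattering is obtained by concentration-compactness. For \eqref{nls} this last step relies on the energy-critical theory \cite{KM,KV} and on the classification below the ground state \cite{AIKN1,AIKN2}. The later works known to us keep this scheme: Hamano, Kikuchi and Watanabe \cite{HKW} apply the one-pass theorem of \cite{AIKN} to threshold solutions, and Guo and Nakanishi \cite{GN} adapt the method to the Zakharov system.

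Our proof rests on three observations. Suppose that $\Sw(\psi)\le m_{\omega}+\eta^{2}$ with $\eta$ small, and that $\|\psi(t)\|_{2^{*}}$ is bounded below.

First, when $|\K(\psi(t))|\le\eta$, a comparison of $\psi$ with $|\psi|$ shows that the momentum density is $O(\eta)$ in $L^{1}$. When $|\K(\psi(t))|\ge\eta$, the virial localized at radius $R\sim\eta^{-3/4}$ is monotone. Hence $\int|\K|\,dt\lesssim R\eta\sim\eta^{1/4}$ over each excursion from $\{|\K|\le\eta\}$, which is too little for the solution to get away from the ground state. This replaces the whole analysis of the linearized flow.

Second, a criterion of Tao's type provides the lower bound on $\|\psi(t)\|_{2^{*}}$ at late times for a solution that does not scatter. So the same virial estimate also proves scattering.

Third, $m_{\omega}\to0$ as $\omega\to0$. The relevant solutions are therefore small in $\dot H^{1}$, and Strichartz' estimate suffices to control the critical power.

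Several ingredients are borrowed. The use of a localized virial to forbid returns, and of $\Jw$ to control truncations, comes from \cite{NS}. The momentum bound is a variant of Banica's Cauchy--Schwarz inequality \cite{Banica}, which was used at the threshold in \cite{DM,DR1} and, for finite variance, above it in \cite{DR2}. Bounding the time integral of a virial defect by endpoint values also goes back to \cite{DM,DR1}. The scattering criterion adapts Tao \cite{Tao}, and its combination with a virial/Morawetz weight is due to Dodson and Murphy \cite{DoM}. Xu and Zhao \cite{XZ} used that method below the threshold for an energy-critical equation in $\R^{3}$. The blowup argument is that of Ogawa and Tsutsumi \cite{OT}, closed by a differential inequality as in \cite{BHL}. As in \cite{GN}, we do not normalize the mass.

Section \ref{s2} treats ground states. Section \ref{s3} reduces Theorem \ref{main} to a statement about one orbit, Theorem \ref{key}. Section \ref{s4} contains the virial estimates, Section \ref{s5} the one-pass theorem, and Section \ref{s6} the proof of Theorem \ref{key}.

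\medskip\noindent
{\bf Notation and standard facts}. We write $\|\cdot\|_{q}$ for the norm of $L^{q}(\R^{d})$, and $2_{*}:=\frac{2d}{d+2}$. For an interval $I$, $St(I):=L^{\infty}(I,L^{2})\cap L^{2}(I,L^{2^{*}})$. We fix a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_{R}(x):=\chi(|x|/R)$. Constants may always depend on $d$ and $p$. Besides textbook tools, including Schwarz symmetrization and the Brezis--Lieb lemma \cite{LL}, we use only the virial identity \eqref{vir} and the following facts.

\smallskip\noindent
(i) Each $H^{1}$ datum generates a unique maximal solution, continuous in $H^{1}$, and $\psi,\nabla\psi\in St(I)$ for compact subintervals $I$ of its lifespan \cite[Section 3]{TVZ}.

\smallskip\noindent
(ii) We have $\|e^{it\Delta}f\|_{r'}\lesssim|t|^{-d(\frac1r-\frac12)}\|f\|_{r}$ for $1\le r\le2$ and, for $t_{0}\in I$, the endpoint Strichartz estimate \cite{KT}
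\begin{equation}\label{str}
\|w\|_{St(I)}\lesssim\|w(t_{0})\|_{2}+\|(i\partial_{t}+\Delta)w\|_{L^{2}(I,L^{2_{*}})} .
\end{equation}

\noindent
(iii) The embedding $H^{1}_{rad}\subset L^{p+1}$ is compact, and radial functions obey \cite{Strauss}
\begin{equation}\label{strauss}
|x|^{d-1}|u(x)|^{2}\lesssim\|u\|_{2}\|\nabla u\|_{2}.
\end{equation}

\noindent
(iv) Every solution of \eqref{ell} satisfies $\K(u)=0$, by Pohozaev's identity \cite{BL}.

\smallskip\noindent
(v) The equation $U-\Delta U=U^{p}$ has a unique positive solution $U\in H^{1}_{rad}$, and $1-\Delta-pU^{p-1}$ has trivial kernel in $H^{1}_{rad}$ \cite{Kwong,CGNT}. This is used only in Proposition \ref{gs}, to identify the ground states.

\section{Properties of ground states}\label{s2}

Let $T_{\omega}u(x):=\omega^{-\frac1{p-1}}u(x/\sqrt{\omega})$ and $\beta:=\frac{2^{*}-(p+1)}{p-1}>0$. For $v=T_{\omega}u$ we have
\begin{equation}\label{scale}
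\begin{split}
&\big(\omega\|u\|_{2}^{2},\ \|\nabla u\|_{2}^{2},\ \|u\|_{p+1}^{p+1},\ \|u\|_{2^{*}}^{2^{*}}\big)\\
&\qquad=\omega^{1-s_{p}}\big(\|v\|_{2}^{2},\ \|\nabla v\|_{2}^{2},\ \|v\|_{p+1}^{p+1},\ \omega^{\beta}\|v\|_{2^{*}}^{2^{*}}\big).
\end{split}
\end{equation}

\begin{lemma}\label{var}
Let $0<\omega\le1$ and $u\in H^{1}\setminus\{0\}$.
\\
{\rm(i)} If $\K(u)\le0$ and $\M(u)\le A$, then $\|u\|_{2^{*}}\ge c(A)>0$.
\\
{\rm(ii)} If $\K(u)\le0$, then $\Jw(u)\ge m_{\omega}$, with strict inequality if $\K(u)<0$.
\\
{\rm(iii)} $0<m_{\omega}\lesssim\omega^{1-s_{p}}$.
\\
{\rm(iv)} If $\Jw(u)\le m_{\omega}$, then $\K(u)\ge\frac{p-1}{2^{*}}\big(1-\Jw(u)/m_{\omega}\big)\|\nabla u\|_{2}^{2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{var}]
(i) By H\"older's inequality, $\|u\|_{p+1}^{p+1}\le\|u\|_{2}^{p+1-a}\|u\|_{2^{*}}^{a}$. Hence $\|u\|_{2^{*}}^{2}\lesssim\|\nabla u\|_{2}^{2}\le C(A)\|u\|_{2^{*}}^{a}+\|u\|_{2^{*}}^{2^{*}}$, and the claim follows from $a>2$.

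(ii) There is a unique $\lambda>0$ with $\K(\lambda u)=0$, and $\lambda-1$ has the sign of $\K(u)$. Now $m_{\omega}\le\Sw(\lambda u)=\Jw(\lambda u)$, and $\Jw(tu)$ is strictly increasing in $t>0$.

(iii) If $\K(u)=0$, then $\Sw(u)=\Jw(u)\ge\min\{\omega,c(1)^{2^{*}}/d\}$ by (i). For the upper bound, fix $v\ne0$ with $\|\nabla v\|_{2}^{2}=\frac{a}{p+1}\|v\|_{p+1}^{p+1}$, apply (ii) to $T_{\omega}^{-1}v$, and use \eqref{scale}.

(iv) By (ii), the number $\lambda$ above is at least $1$. Hence $m_{\omega}\le\lambda^{2^{*}}\Jw(u)$, and $\K(\lambda u)=0$ gives $\|\nabla u\|_{2}^{2}\ge\lambda^{p-1}(\|\nabla u\|_{2}^{2}-\K(u))$. With $x:=\Jw(u)/m_{\omega}$ and $\sigma:=\frac{p-1}{2^{*}}<1$, we obtain $\K(u)/\|\nabla u\|_{2}^{2}\ge1-x^{\sigma}\ge\sigma(1-x)$.
\end{proof}

Let $\Gw$ be the set of radial minimizers for $m_{\omega}$, and put
\[
B_{\omega}:=\{u\in H^{1}_{rad}\colon\Iw(u)\le2m_{\omega}\}.
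\]
This set is weakly closed and contains $0$ and $\Gw$. By \eqref{I} and Lemma \ref{var}\,(iii),
\begin{equation}\label{small}
\omega\|u\|_{2}^{2}+\|\nabla u\|_{2}^{2}\lesssim\omega^{1-s_{p}}\qquad(u\in B_{\omega}).
\end{equation}
By Sobolev's inequality we can thus fix $\omega_{0}\in(0,1]$ so that, for $\omega<\omega_{0}$,
\begin{equation}\label{absorb}
\|u-v\|_{2^{*}}^{2^{*}}\le\tfrac12\|\nabla(u-v)\|_{2}^{2}\qquad(u,v\in B_{\omega}).
\end{equation}

\begin{lemma}\label{cpt}
Let $0<\omega<\omega_{0}$. Then $\Gw\ne\emptyset$. Moreover, for all $b,\delta>0$ there is $\gamma>0$ such that if $u,v\in B_{\omega}$ satisfy
\begin{equation}\label{hyp}
\Sw(u),\Sw(v)\le m_{\omega}+\gamma,\quad|\K(v)|\le\gamma,\quad\|v\|_{2^{*}}\ge b,\quad\|u-v\|_{H^{-1}}\le\gamma,
\end{equation}
then $\dist(u,\Gw)<\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cpt}]
Let $u_{n},v_{n}\in B_{\omega}$ satisfy \eqref{hyp} with $\gamma=\gamma_{n}\to0$. We show that a subsequence of $u_{n}$ converges in $H^{1}$ to an element of $\Gw$; this proves the second claim.

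Along a subsequence, $u_{n}$ and $v_{n}$ tend to the same $v\in B_{\omega}$ weakly in $H^{1}$, strongly in $L^{p+1}$ and almost everywhere. The Brezis--Lieb lemma and \eqref{absorb} give
\begin{align*}
\K(v_{n})&\ge\K(v)+\tfrac12\|\nabla(v_{n}-v)\|_{2}^{2}+o(1),\\
\Sw(u_{n})&\ge\Sw(v)+\tfrac{\omega}{2}\|u_{n}-v\|_{2}^{2}+\tfrac14\|\nabla(u_{n}-v)\|_{2}^{2}+o(1).
\end{align*}
The first line shows that $\K(v)\le0$. It also shows that $v\ne0$, since otherwise $\|\nabla v_{n}\|_{2}\to0$, contrary to $\|v_{n}\|_{2^{*}}\ge b$. By Fatou's lemma, $\Jw(v)\le\liminf\Jw(v_{n})\le m_{\omega}$. Lemma \ref{var}\,(ii) now forces $\K(v)=0$ and $\Sw(v)=m_{\omega}$. So $v\in\Gw$, and the second line gives $u_{n}\to v$ in $H^{1}$.

For the first claim, take a minimizing sequence for $m_{\omega}$. Schwarz symmetrization preserves $\Jw$ and does not increase $\K$. After symmetrizing and multiplying by factors in $(0,1]$, we get radial $v_{n}\ne0$ with $\K(v_{n})=0$ and $\Iw(v_{n})=\Sw(v_{n})=\Jw(v_{n})\to m_{\omega}$. By Lemma \ref{var}\,(i), the argument above applies with $u_{n}=v_{n}$.
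\end{proof}

For $\mu>0$ put $u_{\mu}(x):=\mu^{d/4}u(\sqrt{\mu}\,x)$. Then
\begin{equation}\label{fiber}
\Sw(u_{\mu})=\omega\M(u)+\frac{\mu}{2}\|\nabla u\|_{2}^{2}-\frac{\mu^{a/2}}{p+1}\|u\|_{p+1}^{p+1}-\frac{\mu^{2^{*}/2}}{2^{*}}\|u\|_{2^{*}}^{2^{*}}
\end{equation}
and $\K(u_{\mu})=2\mu\,\partial_{\mu}\Sw(u_{\mu})$. For $u\neq0$, the function \eqref{fiber} of $\mu$ has negative second derivative and exactly one critical point $\mu(u)$, and
\begin{equation}\label{max}
\Sw(u_{\mu(u)})\ge m_{\omega}.
\end{equation}

The next proposition is known \cite[Section 2]{AIKN}. We prove it so as not to depend on that paper.

\begin{proposition}\label{gs}
There is $\omega_{1}\in(0,\omega_{0}]$ such that, for $0<\omega<\omega_{1}$, equation \eqref{ell} has a unique positive radial ground state $\Phi_{\omega}$, and $\Gw=\Orb(\Phi_{\omega})$. On $(0,\omega_{1})$, the map $\omega\mapsto\Phi_{\omega}\in H^{1}$ is continuous and $\M(\Phi_{\omega})$ is strictly decreasing.
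\end{proposition}

\begin{proof}[Proof of Proposition \ref{gs}]
By \eqref{fiber} and the implicit function theorem, $u\mapsto\Sw(u_{\mu(u)})$ is $C^{1}$ on $H^{1}\setminus\{0\}$, with derivative $\Sw'(u)$ wherever $\mu(u)=1$. By \eqref{max}, each $u\in\Gw$ minimizes this function and hence solves \eqref{ell}. In view of fact (iv), $\Gw$ is exactly the set of radial ground states.

Let $u\in\Gw$. Since $\Jw(|u|)=m_{\omega}$ and $\K(|u|)\le0$, Lemma \ref{var}\,(ii) gives $|u|\in\Gw$ and $\|\nabla|u|\|_{2}=\|\nabla u\|_{2}$. Then $|u|=(\omega-\Delta)^{-1}F(|u|)$ is locally bounded away from zero. The identity $|\nabla u|^{2}=|\nabla|u||^{2}+|u|^{2}|\nabla(u/|u|)|^{2}$ shows that $u/|u|$ is constant. It remains to study the positive elements of $\Gw$.

On real-valued functions consider the $C^{1}$ map
\[
G\colon\R\times H^{1}_{rad}\to H^{-1}_{rad},\qquad G(\kappa,v):=v-\Delta v-|v|^{p-1}v-\kappa|v|^{2^{*}-2}v .
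\]
Let $\omega_{n}\to0$, let $Q_{n}\in\mathcal{G}_{\omega_{n}}$ be positive, and put $v_{n}:=T_{\omega_{n}}Q_{n}$, so that $G(\omega_{n}^{\beta},v_{n})=0$. The norms $\|v_{n}\|_{H^{1}}$ are bounded above by \eqref{scale} and \eqref{small}. They are bounded below by Sobolev's inequality, on testing the equation with $v_{n}$. Any subsequence has a further subsequence converging in $L^{p+1}$, hence in $H^{1}$ by the equation. The limit is a nonzero, nonnegative radial zero of $G(0,\cdot)$, so it is $U$. Thus $v_{n}\to U$ in $H^{1}$.

The operator $\partial_{v}G(0,U)$ is a compact perturbation of $1-\Delta$ and is injective by fact (v), so it is invertible. Near $(0,U)$, the zeros of $G$ therefore form a $C^{1}$ curve $(\kappa,U_{\kappa})$. Consequently, for small $\omega$, the only positive element of $\Gw$ is $\Phi_{\omega}:=T_{\omega}^{-1}U_{\omega^{\beta}}$, which is continuous in $\omega$. Finally, with $\kappa=\omega^{\beta}$ we have $\M(\Phi_{\omega})=\omega^{-s_{p}}\M(U_{\kappa})$, so that, as $\omega\to0$,
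\[
\omega^{s_{p}+1}\frac{d}{d\omega}\M(\Phi_{\omega})=-s_{p}\M(U_{\kappa})+\beta\kappa\frac{d}{d\kappa}\M(U_{\kappa})\to-s_{p}\M(U)<0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

Theorem \ref{main} follows from the next statement, which is proved in Section \ref{s6}.

\begin{theorem}\label{key}
There is $\omega_{*}\in(0,\omega_{1}]$ such that for all $\omega\in(0,\omega_{*})$ and $\delta>0$ there is $\varepsilon>0$ with the following property. If a radial solution $\psi$ on $[0,\infty)$ satisfies $\Sw(\psi)\le m_{\omega}+\varepsilon$ and does not scatter forward in time, then $\dist(\psi(t),\Orb(\Phi_{\omega}))<\delta$ for all large $t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{gs} we can choose $\delta'\in(0,\delta/2]$ so that any $u$ with $\dist(u,\Orb(\Phi_{\omega}))<\delta'$ has the mass of $\Phi_{\alpha}$ for a unique $\alpha\in(0,\omega_{1})$, and $\|\Phi_{\alpha}-\Phi_{\omega}\|_{H^{1}}<\delta/2$. Apply Theorem \ref{key} with $\delta'$. If neither (B) nor (S) holds, it gives (T). For negative times, consider the solution $\overline{\psi(-t)}$.
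\end{proof}

\begin{remark}\label{glue}
The particular function $\varepsilon_{\omega}$ built in \cite[Section 3]{AIKN} is designed so that $\{\Sw<m_{\omega}+\varepsilon_{\omega}(\M)\}$ is covered by sets $\{\mathcal{S}_{\alpha}<m_{\alpha}+\varepsilon(\alpha)\}$ with $\alpha$ small. Theorem \ref{main} applies at each such frequency, so that construction also works with $\varepsilon(\alpha):=\varepsilon(\alpha,\delta)$.
\end{remark}

\section{Virial estimates}\label{s4}

In this section and the next we fix $\omega\in(0,\omega_{1})$. Implicit constants may depend on $\omega$ and on the parameters $A$ and $b$. Unless stated otherwise, they do not depend on $\eta$, on $R$ or on the solution.

\begin{lemma}\label{mom}
Let $b>0$ and $0<\eta\le1$. If $u\in H^{1}$ satisfies $\Sw(u)\le m_{\omega}+\eta^{2}$, $|\K(u)|\le\eta$ and $\|u\|_{2^{*}}\ge b$, then
\[
\|\Im(\bar u\nabla u)\|_{1}\lesssim\eta .
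\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mom}]
By \eqref{I}, $\|u\|_{H^{1}}\lesssim1$. The number $\mu:=\mu(|u|)$ solves
\[
\|\nabla|u|\|_{2}^{2}=\tfrac{a}{p+1}\mu^{\frac a2-1}\|u\|_{p+1}^{p+1}+\mu^{\frac{2^{*}}2-1}\|u\|_{2^{*}}^{2^{*}} .
\]
Since $b\le\|u\|_{2^{*}}\lesssim\|\nabla|u|\|_{2}\lesssim1$ and $\|u\|_{p+1}\lesssim1$, we have $\mu\sim1$. Between $1$ and $\mu$, the second derivative of \eqref{fiber} is therefore at most $-2c$, with $c\sim1$. Taylor's formula gives
\[
\Sw(u_{\mu})\le\Sw(u)+\tfrac12\K(u)(\mu-1)-c(\mu-1)^{2}\le m_{\omega}+\eta^{2}+\frac{\eta^{2}}{16c}.
\]
Put $D:=\|\nabla u\|_{2}^{2}-\|\nabla|u|\|_{2}^{2}$. By \eqref{max} applied to $|u|$,
\[
m_{\omega}\le\Sw(|u|_{\mu})=\Sw(u_{\mu})-\tfrac{\mu}{2}D .
\]
Hence $D\lesssim\eta^{2}$. Since $|\Im(\bar u\nabla u)|^{2}=|u|^{2}(|\nabla u|^{2}-|\nabla|u||^{2})$, the Cauchy--Schwarz inequality yields $\|\Im(\bar u\nabla u)\|_{1}\le\|u\|_{2}D^{1/2}\lesssim\eta$.
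\end{proof}

For $R\ge1$, let $\varphi_{R}$ be a radial function with $\partial_{r}\varphi_{R}(r)=\int_{0}^{r}\chi(s/R)^{2}\,ds$. On $\{|x|\le R\}$ we have $\Delta\varphi_{R}=d$. Everywhere, $|\nabla\varphi_{R}|\le2R$, $|\Delta\varphi_{R}|\le d$ and $|\Delta^{2}\varphi_{R}|\lesssim R^{-2}$. For a radial solution $\psi$ put
\begin{equation}\label{V}
V_{R}(t):=\int\nabla\varphi_{R}\cdot\Im(\bar\psi\nabla\psi)\,dx,\qquad\text{so that}\quad|V_{R}|\le2R\|\Im(\bar\psi\nabla\psi)\|_{1}.
\end{equation}
The localized virial identity (see \cite{OT,DoM}) reads
\begin{equation}\label{vir}
V_{R}'=\int\Big\{2\chi_{R}^{2}|\nabla\psi|^{2}-\tfrac12\Delta^{2}\varphi_{R}\,|\psi|^{2}-\Delta\varphi_{R}\Big(\tfrac{p-1}{p+1}|\psi|^{p+1}+\tfrac2d|\psi|^{2^{*}}\Big)\Big\}dx .
\end{equation}
For $H^{1}$-solutions it is justified by mollifying in $x$, because $\psi,\nabla\psi\in L^{2}_{t}L^{2^{*}}_{x}$ and $F(\psi)\in L^{2}_{t}L^{2_{*}}_{x}$ locally in time. From now on we abbreviate $\K(t):=\K(\psi(t))$.

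\begin{lemma}\label{mono}
Given $A,b>0$, there are $C_{0}\ge1$ and $c_{0}>0$ with the following property. Let $0<\eta\le\frac14$ and $R:=C_{0}\eta^{-3/4}$, and let $\psi$ be a radial solution with $\M(\psi)\le A$ and $\Sw(\psi)\le m_{\omega}+\eta^{2}$.
\\
{\rm(i)} If $\K(t)\le-\eta$, then $V_{R}'(t)\le\K(t)$.
\\
{\rm(ii)} If $\K(t)\ge\eta$ and $\|\psi(t)\|_{2^{*}}\ge b$, then $V_{R}'(t)\ge c_{0}\K(t)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mono}]
Put $E:=\int_{|x|\ge R}(R^{-2}|\psi|^{2}+|\psi|^{p+1}+|\psi|^{2^{*}})\,dx$. From \eqref{vir} and $\int\chi_{R}^{2}|\nabla\psi|^{2}=\int|\nabla(\chi_{R}\psi)|^{2}+\int\chi_{R}\Delta\chi_{R}|\psi|^{2}$ we get
\begin{equation}\label{two}
2\K(\chi_{R}\psi)-CE\le V_{R}'\le2\K(\psi)+CE .
\end{equation}
For $q\in\{p,2^{*}-1\}$, the radial inequality \eqref{strauss} gives
\[
\int_{|x|\ge R}|\psi|^{q+1}dx\lesssim R^{-\frac{(d-1)(q-1)}{2}}\|\nabla\psi\|_{2}^{\frac{q-1}{2}} .
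\]
Here $\frac{(d-1)(q-1)}2>\frac{2(d-1)}d\ge\frac43$ and $\frac{q-1}2\le2$. Moreover, by \eqref{I},
\begin{equation}\label{grad}
\|\nabla\psi(t)\|_{2}^{2}\lesssim1+|\K(t)| .
\end{equation}
Therefore, whenever $|\K(t)|\ge\eta$,
\begin{equation}\label{err}
E\lesssim R^{-4/3}(1+|\K(t)|)\le2C_{0}^{-4/3}|\K(t)| .
\end{equation}
For large $C_{0}$, this and \eqref{two} prove (i).

In case (ii) we have $\K(t)\le2\Sw(\psi)\lesssim1$ by \eqref{J}. So \eqref{err} gives $\|\chi_{R}\psi\|_{2^{*}}\ge b/2$ for large $C_{0}$, and hence $\|\nabla(\chi_{R}\psi)\|_{2}\gtrsim1$. Also
\[
\Jw(\chi_{R}\psi)\le\Jw(\psi)\le m_{\omega}+\eta^{2}-\tfrac12\K(t)\le m_{\omega}-\tfrac14\K(t).
\]
Lemma \ref{var}\,(iv) yields $\K(\chi_{R}\psi)\ge c_{0}\K(t)$ with $c_{0}>0$ independent of $C_{0}$. Now (ii) follows from \eqref{two} and \eqref{err} for large $C_{0}$.
\end{proof}

\begin{lemma}\label{ret}
Let $0<\eta\le\frac14$, and let $\psi$ be a radial solution on $[0,\infty)$ with $\Sw(\psi)\le m_{\omega}+\eta^{2}$.
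\\
{\rm(i)} There are arbitrarily large $t$ with $\K(t)\ge-\eta$.
\\
{\rm(ii)} If $\liminf_{t\to\infty}\|\psi(t)\|_{2^{*}}>0$, there are arbitrarily large $t$ with $|\K(t)|\le\eta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ret}]
In this proof constants may depend on $\psi$ and $\eta$. Suppose that either claim fails. By the continuity of $\K(t)$, one of the two cases of Lemma \ref{mono} then applies at all large times. By that lemma, \eqref{grad} and \eqref{V},
\[
|V_{R}'|\gtrsim|\K(t)|\gtrsim1+\|\nabla\psi(t)\|_{2}^{2}\gtrsim1+V_{R}^{2}.
\]
Thus the derivative of the bounded function $\arctan V_{R}$ has a fixed sign and stays away from zero on a half-line, which is impossible.
\end{proof}

\section{One-pass theorem}\label{s5}

If $0<\eta\le\min\{\frac14,m_{\omega}\}$, then \eqref{I} shows that, for radial $u$,
\begin{equation}\label{inB}
\Sw(u)\le m_{\omega}+\eta^{2}\ \text{ and }\ \K(u)\ge-\eta\quad\Longrightarrow\quad u\in B_{\omega}.
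\end{equation}

\begin{theorem}[One-pass theorem]\label{one}
For all $b,\delta>0$ there is $\eta$ with $0<\eta\le\min\{\frac14,m_{\omega}\}$ such that the following holds. Let $\psi$ be a radial solution on $[t_{1},t_{2}]$ with
\[
\Sw(\psi)\le m_{\omega}+\eta^{2},\qquad|\K(t_{1})|,|\K(t_{2})|\le\eta,\qquad\min_{t\in[t_{1},t_{2}]}\|\psi(t)\|_{2^{*}}\ge b .
\]
Then $\psi(t)\in B_{\omega}$ and $\dist(\psi(t),\Orb(\Phi_{\omega}))<\delta$ for all $t\in[t_{1},t_{2}]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{one}]
Since $\Iw(\Phi_{\omega})=m_{\omega}$, we may decrease $\delta$ so that every radial $u$ with $\dist(u,\Orb(\Phi_{\omega}))\le\delta$ lies in $B_{\omega}$. Let $\gamma$ be given by Lemma \ref{cpt}, and let $\eta\le\min\{\frac14,m_{\omega},\gamma\}$.

At any time when $|\K(t)|\le\eta$, the conclusion follows from \eqref{inB} and Lemma \ref{cpt} with $u=v=\psi(t)$. In particular, $\M(\psi)\le A:=2m_{\omega}/\omega$. Every other time lies in a subinterval on which $|\K|\ge\eta$, with equality at both ends. So we may assume that $[t_{1},t_{2}]$ is such an interval. Then $\K$ has a fixed sign on it, and Lemma \ref{mono}, \eqref{V} and Lemma \ref{mom} give
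\begin{equation}\label{int}
\int_{t_{1}}^{t_{2}}|\K(t)|\,dt\lesssim|V_{R}(t_{1})|+|V_{R}(t_{2})|\lesssim R\eta\lesssim\eta^{1/4}.
\end{equation}

Suppose that there is a first time $\tau\in(t_{1},t_{2})$ with $\dist(\psi(\tau),\Orb(\Phi_{\omega}))=\delta$. There is $s\in[t_{1},\tau]$ with
\[
\tau-s\le\eta^{1/8},\qquad|\K(s)|\lesssim\eta^{1/8}.
\]
Indeed, take $s=t_{1}$ if $\tau-t_{1}\le\eta^{1/8}$, and otherwise apply \eqref{int} on $[\tau-\eta^{1/8},\tau]$. On $[t_{1},\tau]$ the solution lies in $B_{\omega}$, so $\|\partial_{t}\psi\|_{H^{-1}}\lesssim1$ by \eqref{nls}. Hence $\|\psi(\tau)-\psi(s)\|_{H^{-1}}\lesssim\eta^{1/8}$.

If $\eta$ is small in terms of $\omega$, $b$ and $\gamma$, then $u=\psi(\tau)$ and $v=\psi(s)$ satisfy \eqref{hyp}. Lemma \ref{cpt} gives $\dist(\psi(\tau),\Orb(\Phi_{\omega}))<\delta$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{s6}

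\subsection{Scattering criterion}

\begin{proposition}\label{scat}
There is $\nu=\nu(d,p)\in(0,1]$ such that for every $A>0$ there is $b>0$ with the following property. Let $\psi$ be a radial solution on $[0,\infty)$ with $\|\psi(t)\|_{2}\le A$ and $\|\nabla\psi(t)\|_{2}\le\nu$ for all $t\ge0$. Then either $\psi$ scatters forward in time, or $\|\psi(t)\|_{2^{*}}\ge b$ for all large $t$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{scat}]
We will choose $\epsilon$ small, then $L$ large, then $b\le1$ small, all depending only on $A$, $d$ and $p$. Suppose that $\|\psi(T)\|_{2^{*}}<b$ for arbitrarily large $T$. For such a $T>L$, write
\[
\psi=\ell+w,\qquad\ell(t):=e^{i(t-T+L)\Delta}\psi(T-L).
\]
Note that $\|w(t)\|_{2}\le2A$ and $\|\nabla w(t)\|_{2}\le2\nu$. In Steps 1 and 2, where constants may depend on $A$, we arrange that
\begin{equation}\label{goal}
\sup_{t\ge T}\|\ell(t)\|_{2^{*}}\le\epsilon,\qquad\|w(T)\|_{2}\le\epsilon .
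\end{equation}
Let $r:=\frac{2d}{d+3}\ge1$. Both $rp$ and $r(2^{*}-1)$ lie in $(2,2^{*})$, so
\begin{equation}\label{Fr}
\|F(\psi(t))\|_{r}\le\|\psi(t)\|_{rp}^{p}+\|\psi(t)\|_{r(2^{*}-1)}^{2^{*}-1}\lesssim1 .
\end{equation}

\noindent
{\bf Step 1.} By Duhamel's formula,
\[
h(t):=\ell(t)-e^{it\Delta}\psi(0)=i\int_{0}^{T-L}e^{i(t-s)\Delta}F(\psi(s))\,ds .
\]
For $t\ge T$, the dispersive estimate gives $\|h(t)\|_{r'}\lesssim\int_{L}^{\infty}s^{-3/2}ds\lesssim L^{-1/2}$. Since $\|h(t)\|_{2}\le2A$, we obtain
\[
\|h(t)\|_{2^{*}}\le\|h(t)\|_{2}^{1/3}\|h(t)\|_{r'}^{2/3}\lesssim L^{-1/3}.
\]
Also $\|e^{it\Delta}\psi(0)\|_{2^{*}}\to0$ as $t\to\infty$, by the dispersive estimate and density in $H^{1}$. Hence the first bound in \eqref{goal} holds for a suitable $L=L(A,\epsilon)$ and all large $T$.

\smallskip\noindent
{\bf Step 2.} Let $\rho:=b^{-1/2}$. H\"older's inequality gives $\int\chi_{\rho}|\psi(T)|^{2}dx\lesssim\rho^{2}b^{2}$, and
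\[
\Big|\frac{d}{dt}\int\chi_{\rho}|\psi|^{2}dx\Big|=2\Big|\int\nabla\chi_{\rho}\cdot\Im(\bar\psi\nabla\psi)\,dx\Big|\lesssim\rho^{-1}.
\]
Together with \eqref{strauss}, this shows that for $t\in[T-L,T]$,
\[
\|\psi(t)\|_{L^{2}(|x|\le\rho)}^{2}\lesssim b+Lb^{1/2},\qquad\|\psi(t)\|_{L^{\infty}(|x|\ge\rho)}\lesssim b^{1/2}.
\]
Interpolate the first estimate with the $L^{2^{*}}$ bound and the second with the $L^{2}$ bound. For fixed $L$ and $q\in(2,2^{*})$, we find that $\sup_{[T-L,T]}\|\psi\|_{q}\to0$ as $b\to0$, uniformly in $\psi$ and $T$. By Duhamel's formula, the embedding $L^{r}\subset H^{-2}$ and \eqref{Fr}, the same is true of
\[
\|w(T)\|_{H^{-2}}\lesssim L\sup_{[T-L,T]}\|F(\psi)\|_{r}.
\]
Since $\|w\|_{2}\le\|w\|_{H^{-2}}^{1/3}\|w\|_{H^{1}}^{2/3}$, the second bound in \eqref{goal} holds for a suitable $b=b(A,\epsilon,L)$. We now fix $T$ so that \eqref{goal} holds.

\smallskip\noindent
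{\bf Step 3.} From here on, constants depend only on $d$ and $p$. Put $N(u):=\|u\|_{a}^{p-1}+\|u\|_{2^{*}}^{2^{*}-2}$. H\"older's inequality gives $\|u\|_{a}\le\|u\|_{2}^{1-s_{p}}\|u\|_{2^{*}}^{s_{p}}$ and
\begin{equation}\label{hol}
\|F(u)\|_{2_{*}}\le N(u)\|u\|_{2^{*}},\qquad\|\nabla F(u)\|_{2_{*}}\lesssim N(u)\|\nabla u\|_{2^{*}} .
\end{equation}
The function $y(t):=\|w\|_{St([T,t])}$ is continuous, and $y(T)\le\epsilon$. We have $|(i\partial_{t}+\Delta)w|=|F(\ell+w)|\lesssim|F(\ell)|+|F(w)|$ and $\|\ell\|_{St(\R)}\lesssim A$. So \eqref{str} and \eqref{hol} give
\[
y\le C_{1}\epsilon'+C_{1}\big(y^{(1-s_{p})(p-1)}+\nu^{2^{*}-2}\big)y,\qquad\epsilon':=\epsilon+A\sup_{t\ge T}N(\ell(t)),
\]
with $C_{1}\ge1$. By \eqref{goal}, $\epsilon'\to0$ as $\epsilon\to0$, at a rate depending only on $A$. If $C_{1}\nu^{2^{*}-2}\le\frac14$ and $\epsilon$ is small, a continuity argument yields $y\le2C_{1}\epsilon'$ on $[T,\infty)$.

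Thus $\|\ell(t)\|_{2^{*}}$ and $\|w(t)\|_{2}$ are both small for $t\ge T$. By interpolation, $\sup_{t\ge T}\|\psi(t)\|_{a}^{p-1}\le\nu^{2^{*}-2}$ once $\epsilon$ is small in terms of $A$ and $\nu$. Then $N(\psi(t))\lesssim\nu^{2^{*}-2}$ for $t\ge T$. By \eqref{str} and \eqref{hol}, the finite quantity $z(t):=\|\psi\|_{St([T,t])}+\|\nabla\psi\|_{St([T,t])}$ satisfies
\[
z(t)\le C_{2}\|\psi(T)\|_{H^{1}}+C_{2}\nu^{2^{*}-2}z(t).
\]
Our last requirement on $\nu$ is $C_{2}\nu^{2^{*}-2}\le\frac12$. Then $z$ is bounded, so $F(\psi)$ and $\nabla F(\psi)$ belong to $L^{2}([T,\infty),L^{2_{*}})$. By \eqref{str}, $e^{-it\Delta}\psi(t)$ is Cauchy in $H^{1}$ as $t\to\infty$; that is, $\psi$ scatters.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{key}]
By \eqref{small} we can choose $\omega_{*}\in(0,\omega_{1}]$ so that $\|\nabla u\|_{2}\le\nu$ for all $u\in B_{\omega}$ when $\omega<\omega_{*}$. Fix such an $\omega$ and $\delta>0$. On $B_{\omega}$ the mass is at most $2m_{\omega}/\omega$. Let $b$ be the smaller of the constant $c(2m_{\omega}/\omega)$ of Lemma \ref{var}\,(i) and the constant of Proposition \ref{scat} for $A=2\sqrt{m_{\omega}/\omega}$. Let $\eta$ be given by Theorem \ref{one}, and put $\varepsilon:=\eta^{2}$.

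Let $\psi$ be a radial solution on $[0,\infty)$ with $\Sw(\psi)\le m_{\omega}+\varepsilon$ that does not scatter. By Lemma \ref{ret}\,(i) and a time translation, we may assume that $\K(0)\ge-\eta$. Then $\psi(0)\in B_{\omega}$ by \eqref{inB}, so $\M(\psi)\le2m_{\omega}/\omega$.

We claim that $\psi(t)\in B_{\omega}$ for all $t\ge0$. If $\K(t)\ge-\eta$, this is \eqref{inB}. Otherwise, by Lemma \ref{ret}\,(i), $t$ lies in a compact interval on which $\K\le-\eta$, with equality at both ends. On this interval $\|\psi\|_{2^{*}}\ge b$ by Lemma \ref{var}\,(i), and Theorem \ref{one} gives $\psi(t)\in B_{\omega}$.

Proposition \ref{scat} now applies, and gives $T$ such that $\|\psi(t)\|_{2^{*}}\ge b$ for all $t\ge T$. By Lemma \ref{ret}\,(ii) there are times $T\le t_{1}<t_{2}<\cdots$ tending to infinity with $|\K(t_{n})|\le\eta$. Theorem \ref{one}, applied on each $[t_{1},t_{n}]$, shows that $\dist(\psi(t),\Orb(\Phi_{\omega}))<\delta$ for all $t\ge t_{1}$.
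\end{proof}

\end{document}
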